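\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\de{\delta}
\def\la{\lambda}
\def\ga{\gamma}
\def\fp{\mathfrak{p}}
\def\cE{\mathcal{E}}
\def\one{\mathbf{1}}
\def\wt{\mathrm{wt}}

\begin{document}

\begin{center}
{\bf An elementary proof of the scaling limits of random walk bridges\\ that avoid a finite set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip6mm
\noindent
{\it running head}: Bridges that avoid a finite set

\vskip2mm
\noindent
{\it key words}: random walk bridge; killing on a finite set; functional limit theorem; local limit theorem; creeping; one big jump.

\begin{abstract}
A centred random walk on $\Z$ is conditioned to travel in a given time from far above a finite set to far below it without visiting the set. Uchiyama showed that the rescaled path converges, and that the limit passes the origin continuously or by one jump according to the weight of the negative tail of the increments. We give a short proof which treats together walks of finite variance and walks attracted to a stable law without negative jumps. It needs only the local limit theorem and the invariance principle for the unconditioned walk. No estimate for a killed walk is quoted, and no separate tightness argument is required.
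\end{abstract}

\section{Introduction}

Consider an irreducible random walk $S_n$ on $\Z$ with centred increments, and a non-empty finite set $A\subset\Z$. Suppose that $S_{\lfloor Nt\rfloor}/\la_N$ converges to a Brownian motion or to a stable process with no negative jumps. Start the walk near $b\la_N$ and condition it to be at a given point near $-c\la_N$ at time $\lfloor NT\rfloor$ without having visited $A$, where $b,c,T>0$. The limit of the free walk cannot descend past a point without hitting it, so this conditioning is singular. Uchiyama \cite{U} found the scaling limit. For finite variance it is continuous if the negative part of $S_1$ has a third moment or a regularly varying tail of index $-3$. It has one downward jump if that tail varies regularly with index $-\beta$, $2\le\beta<3$. For stable index $\alpha$ the threshold $3$ becomes $2\alpha-1$.

The proof in \cite{U} starts from sharp uniform asymptotics for the walk killed at a point, on a finite set and on a half line, obtained in \cite{U1,U2,U3}. The probability of the conditioning event is evaluated in each of three regimes. This gives the finite dimensional distributions, and tightness is then proved separately. The stable case is given in outline. We know of no other proof.

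Here we avoid all of these asymptotics. We cut the path into an initial leg above $A$, a final leg below $A$, and the \emph{passage} between them. In the continuous case the conditional law of the two legs has the same limit for every passage that is small in space and time. The total weight of the passages, which carries all the dependence on the shape of $A$ and on repeated crossings, therefore never has to be computed. It suffices to show that the passage is small or, in the other case, that it is a single step. For this, bounds up to a constant factor are enough, and they follow in a few lines from the local limit theorem.

Several ingredients come from earlier work. The two cutting times, their exchange under time reversal, and the splitting of a convolution at half time with a Green function bound on the short side all appear in \cite{U}. Lemma \ref{point} is a crude form of estimates in \cite{U1,U3}. Lemma \ref{leg} is a variant of the half line results of Doney \cite{D} and of Caravenna and Chaumont \cite{CC}. We prove it directly, passing from an integral to a local limit theorem by means of a short stretch of free walk. That idea is used by Denisov and Wachtel \cite{DW} and, following them, in \cite{U3}. For functional limit theorems for walks that start near the avoided set, see Belkin \cite{Be} and Vysotsky \cite{V}; the latter also rests on the cost of repeated crossings.

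\section{Statements of results}

We write $P_x$ for the law of the walk started at $x$, and put $P=P_0$, $p^k(z)=P[S_k=z]$, $p=p^1$ and $F(r)=P[S_1\le r]$. The walk is irreducible, possibly periodic, and $ES_1=0$. One of the following is assumed throughout.
\begin{itemize}
\item[(i)] $\sigma^2=ES_1^2<\infty$. In this case put $\alpha=2$ and $L\equiv\sigma^2$.
\item[(ii)] $1-F(r)\sim L(r)r^{-\alpha}$ and $F(-r)=o(1-F(r))$ as $r\to\infty$, where $1<\alpha<2$ and $L$ varies slowly.
\end{itemize}
Choose $\la_N\to\infty$ with $\la_N^\alpha\sim NL(\la_N)$, and a positive non-decreasing function $\ga$ on $(0,\infty)$ such that
\[
\ga(r)\sim r^{\alpha-1}/L(r),\qquad\mbox{whence}\qquad \ga(\la_N)\sim N/\la_N .
\]
Let $Y$ be the limit in law of $S_{\lfloor N\cdot\rfloor}/\la_N$. It is a standard Brownian motion in case (i) and a strictly stable process without negative jumps in case (ii).

\medskip
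{\bf Limit processes.} For $\xi>0$ let $Y^\xi=\xi+Y$, and let $\tau_\xi$ be the first time $Y^\xi$ is negative. The process $(\tau_\xi)$ is a stable subordinator of index $1/\alpha$ \cite[Chapter VII]{Bt}. Thus $\tau_\xi$ has a positive continuous density $\rho_t(\xi)$, $t>0$, and
\begin{equation}\label{conv}
\int_0^t\rho_s(\xi)\rho_{t-s}(\eta)\,ds=\rho_t(\xi+\eta).
\end{equation}
Let $D$ be the space of c\`adl\`ag functions on $[0,1]$ that are continuous at $1$. It carries the Skorohod metric $\inf_\chi\,\|\chi-{\rm id}\|_\infty\vee\|f\circ\chi-g\|_\infty$, where $\chi$ ranges over the increasing homeomorphisms of $[0,1]$. For a bounded measurable $\Phi$ on $D$ define densities by
\begin{align*}
\rho_t(\xi;\Phi)\,dt&=E\big[\Phi\big((Y^\xi_{s\tau_\xi})_{s\le1}\big);\ \tau_\xi\in dt\big],\\
\fp^0_t(\xi,\eta;\Phi)\,d\eta&=E\big[\Phi\big((Y^\xi_{st})_{s\le1}\big);\ \tau_\xi>t,\ Y^\xi_t\in d\eta\big].
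\end{align*}
Fix $b,c,T>0$. For $0<t<T$ and $f,f^*\in D$ let
\[
\Gamma(t,f,f^*)(s)=\begin{cases} f(s/t),&0\le s<t,\\[1mm]
-f^*\big(\frac{T-s}{T-t}-\big),& t\le s\le T,\end{cases}
\]
where $f^*(0-)=f^*(0)$. This path follows $f$ and then runs backwards along $-f^*$. By joining time changes one sees that $\Gamma$ is a continuous map into the Skorohod space $D([0,T],\R)$. Both limit processes have the form $\Gamma(\tau,\omega,\omega^*)$ for a random triple $(\tau,\omega,\omega^*)$.

\medskip
{\sc Transit by creeping.} The process $X$ is obtained when $E[h(\tau)\Phi(\omega)\Phi^*(\omega^*)]$ is proportional to
\[
I(h,\Phi,\Phi^*)=\int_0^Th(t)\,\rho_t(b;\Phi)\,\rho_{T-t}(c;\Phi^*)\,dt .
\]
So $X$ is made of two independent first passage paths, from $b$ and from $c$, conditioned to have total duration $T$. The normalizing constant is $I(1,1,1)=\rho_T(b+c)$.

\medskip
{\sc Transit by a jump.} For $\alpha\le\beta<2\alpha-1$, the process $\breve X$ is obtained when the same expectation is proportional to
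\[
J(h,\Phi,\Phi^*)=\int_0^T\!\!\int_0^\infty\!\!\int_0^\infty h(t)\,\fp^0_t(b,\xi;\Phi)\,\frac{\beta}{(\xi+\eta)^{1+\beta}}\,\fp^0_{T-t}(c,\eta;\Phi^*)\,d\xi\, d\eta\, dt .
\]
Clearly $J(1,1,1)>0$. Its finiteness will come out of the proof.

These are the Markov processes whose transition densities are listed in \cite[Section 2]{U}; see Appendix (A).

\medskip
{\bf Scaling limits.} Take integers $b_N\sim b\la_N$ and $c_N\sim c\la_N$, and put
\[
n=\lfloor NT\rfloor,\qquad \cE=\{S_1,\dots,S_n\notin A,\ S_n=-c_N\},\qquad X^{(N)}_t=S_{\lfloor Nt\rfloor}/\la_N .
\]
It is understood that $N\to\infty$ through values for which $P_{b_N}[\cE]>0$.

\begin{Thm}\label{thm1}
Suppose that $\sum_{z\ge1}\ga(z)^2F(-z)<\infty$, or that $F(-r)$ varies regularly with index $-(2\alpha-1)$ as $r\to\infty$. Then under $P_{b_N}[\,\cdot\,|\,\cE]$ the process $X^{(N)}$ converges in law to $X$ in $D([0,T],\R)$.
\end{Thm}

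\begin{Thm}\label{thm2}
Suppose that $F(-r)$ varies regularly with index $-\beta$ as $r\to\infty$, where $\alpha\le\beta<2\alpha-1$. Then under $P_{b_N}[\,\cdot\,|\,\cE]$ the process $X^{(N)}$ converges in law to $\breve X$ in $D([0,T],\R)$.
\end{Thm}

{\sc Remark 1.} (a) In case (i) these are Theorems 1 and 2 of \cite{U}, the series condition being equivalent to $E[|S_1|^3;S_1<0]<\infty$. Since $X$ is then continuous, Theorem \ref{thm1} gives convergence of the linearly interpolated walk in $C([0,T],\R)$. For Theorem \ref{thm2} one has to use the step process, as in the abstract of \cite{U}, because continuous paths cannot approach a jump in the metric above.

(b) In case (ii) they are Theorems 3 and 4 of \cite{U}. The condition written there as $C^+<\infty$ is $\sum_{z\ge1} a(-z)^2F(-z)<\infty$, where $a$ is the potential function of the walk \cite[(2.12)]{U}. As noted there, $a(-z)$ is asymptotic to a positive multiple of $z^{\alpha-1}/L(z)$, so this is our series condition. The function $a$ plays no part below.

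\section{Preliminary results}

We abbreviate $\la_N$ to $\la$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. We write $o_\de(1)$ for a quantity whose modulus has an upper limit, as $N\to\infty$, that tends to $0$ with $\de$. Standard properties of regular variation \cite[Chapter 1]{BGT} are used freely. From now on $\Phi$ and $\Phi^*$ are Lipschitz functions from $D$ to $[0,1]$.

Put
\[
H_u=\min\{k\ge1:S_k=u\},\qquad \zeta=\min\{k\ge0:S_k\le0\},\qquad W_k=\max_{j\le k}|S_j|.
\]
Let $\bar S^k\in D$ be the step function that takes the values $S_0/\la,\dots,S_k/\la$ on $k+1$ successive intervals of equal length. Define
\begin{gather*}
p_0^k(x,u)=P_x[S_0,\dots,S_k\ne0,\ S_k=u],\\
q^k(x,u;\Phi)=E_x[\Phi(\bar S^k);\ \zeta>k,\ S_k=u],\\
q^k(x,u)=q^k(x,u;1),\qquad G(x,u)=\sum_{k\ge0}q^k(x,u).
\end{gather*}
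Note that $q^k\le p_0^k$. The weight of a path $s=(s_0,\dots,s_k)$ is $\wt(s)=\prod_i p(s_i-s_{i-1})$. The reversed path $(-s_k,\dots,-s_0)$ has the same weight, so $p_0^k(x,u)=p_0^k(-u,-x)$.

We use the following classical results on the walk without killing.

\medskip
{\bf P1} (local limit theorem \cite[\S50]{GK}). Let $d$ be the largest integer such that $p$ is supported by a class $z_0+d\Z$. Call $(k,z)$ \emph{admissible} if $z\equiv kz_0 \pmod d$; otherwise $p^k(z)=0$. By irreducibility, for each $z$ the admissible $k$ form one class modulo $d$. {\it As $k\to\infty$, uniformly over admissible $z$,
\[
\la_kp^k(z)=d\,\fp_1(z/\la_k)+o(1),
\]
where $\fp_t$, the density of $Y_t$, is bounded, continuous and positive.} Consequently
\begin{equation}\label{llt}
\max_zp^k(z)\le C/\la_k,\qquad U_k:=\sum_{j=0}^kp^j(0)\asymp k/\la_k\asymp\ga(\la_k),
\end{equation}
and by Scheff\'e's lemma
\begin{equation}\label{tv}
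\sum_z|p^i(z)-p^{i'}(z)|\to0\qquad\mbox{if}\quad i\sim i'\to\infty\quad\mbox{and}\quad i-i'\in d\Z .
\end{equation}

{\bf P2} (invariance principle \cite{Sk}). {\it If $x/\la\to\xi$, then under $P_x$ the process $S_{\lfloor N\cdot\rfloor}/\la$ converges in law to $Y^\xi$ in the Skorohod space.} In particular, for each $\e>0$,
\begin{equation}\label{max}
P[W_{\de N}\ge\e\la]=o_\de(1).
\end{equation}
Let $\xi>0$, and realize the convergence almost surely by Skorohod's representation. The subordinator $(\tau_\eta)$ is a.s.\ continuous at $\xi$. Also $Y^\xi$, having no negative jumps, is continuous and equal to $0$ at $\tau_\xi$. Hence, for any deterministic $0\le w=o(\la)$, almost surely
\begin{equation}\label{stop}
(k/N,\bar S^k)\to\big(\tau_\xi,(Y^\xi_{s\tau_\xi})_{s\le1}\big)
\end{equation}
uniformly over $k$ between the entrance time of $(-\infty,w]$ and $\zeta$. In particular $S_\zeta/\la\to0$.

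\medskip
{\bf P3} (bridges \cite{Li}). {\it Let $x/\la\to\xi>0$. Then $\fp^0_t(\xi,\eta;\Phi)$ has a version continuous in $(t,\eta)\in(0,\infty)^2$, and
\[
q^k(x,u;\Phi)=\frac d\la\big\{\fp^0_{k/N}(\xi,u/\la;\Phi)+o(1)\big\}
\]
uniformly for admissible $(k,u-x)$ with $(k/N,u/\la)$ in a compact subset of $(0,\infty)^2$.} This is a direct consequence of {\bf P1} and {\bf P2}; the argument is recalled in Appendix (B).

\medskip
All our upper bounds come from the first lemma. Put $\ga_k(u)=\ga(|u|\wedge\la_k)$.

\begin{lem}\label{point}
For all $x,u\ne0$ and $k\ge1$,
\begin{itemize}
\item[\rm(a)] $\sum_{j\ge0}p_0^j(x,u)\le C\ga(|u|)$;
\item[\rm(b)] $P_u[H_0>k]\le C\ga(|u|)/\ga(\la_k)$;
\item[\rm(c)] $p_0^k(x,u)\le C\ga_k(u)/k$;
\item[\rm(d)] $\sum_{j\le k}p_0^j(x,u)\le C\ga_k(u)\,P[W_k\ge|u-x|]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The sum is at most $g(u):=\sum_jp_0^j(u,u)$, and $g(u)=1/P_u[H_0<H_u]<\infty$ because the walk is recurrent and irreducible. We may assume that $|u|$ is large. Let $m=\lceil|u|\ga(|u|)\rceil$, so that $\la_m\sim|u|$. By {\bf P1}, applied for $m/2\le j\le m$,
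\[
\kappa U_m\le\sum_{j\le m}p^j(-u)\le P_u[H_0\le m]\,U_m .
\]
Counting separately the visits to $u$ up to time $m$ and after it, we get $g(u)\le U_m+(1-\kappa)g(u)$. Thus $g(u)\le U_m/\kappa\le C\ga(|u|)$.

(b) Decomposition at the last zero up to time $k$ gives $1\ge U_kP_0[H_0>k]$. Moreover
\[
P_0[H_0>k]\ge P_0[H_u<H_0]\,P_u[H_0>k]=P_u[H_0>k]/g(-u).
\]
Now use (a) and (\ref{llt}).

(c) Let $k\ge2$. Reversing the path and cutting it at time $j=\lfloor k/2\rfloor$, we obtain
\[
p_0^k(x,u)\le P_{-u}[H_0>j]\,\max_zp^{k-j}(z)\le \frac{C\ga_k(u)}{\ga(\la_k)\la_k}\le \frac{C\ga_k(u)}k .
\]

(d) The last factor bounds the probability of visiting $u$ by time $k$. From the first visit on, the expected number of visits counted is at most $g(u)\wedge U_k$.
\end{proof}

Next, a walk that has just entered $(-\infty,0]$ hits $0$ almost at once. Let
\[
\theta_\e=\min\{i\ge\zeta:\ |S_i|>\e\la\ \mbox{ or }\ i\ge\zeta+\e N\}.
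\]

\begin{lem}\label{hit}
If $x/\la\to\xi>0$, then $P_x[\theta_\e<H_0]\to0$ for every $\e>0$.
\end{lem}

\begin{proof}
Since $S_\zeta/\la\to0$ in probability, Lemma \ref{point}(b) gives $P_x[H_0>\zeta+\de N]\to0$ for each $\de\in(0,\e)$. The probability in question is thus at most $P[W_{\de N}\ge\e\la/2]+o(1)$, and (\ref{max}) applies.
\end{proof}

The next two lemmas are needed only for Theorem \ref{thm1}. They assume that
\begin{equation}\label{light}
\sum_{w\ge1}\ga(w)F(-w)<\infty .
\end{equation}

\begin{lem}\label{green}
Under (\ref{light}), $G(x,u)\asymp\ga(u)$ uniformly for $x\ge u\ge1$.
\end{lem}

\begin{proof}
The upper bound holds for all $x$ by Lemma \ref{point}(a). It follows that for a large $K$
\[
P_x[S_{\zeta-1}>K]=\sum_{w>K}G(x,w)F(-w)\le 1/2\qquad\mbox{for all }x\ge1 .
\]
From each point of $[1,K]$ some path of positive weight leads to $1$ within $[1,\infty)$: take any path to $1$ and perform its upward steps first. So from every $x\ge1$ the walk visits $1$ before $\zeta$ with probability at least $\kappa$. By translation, from every $x\ge u$ it visits $u$ before going below $u$ with probability at least $\kappa$. Hence
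\[
G(x,u)\ge\kappa\, G(u,u)=\kappa\max_wG(w,u).
\]
By reversal, $\sum_{0<w<2u}q^k(w,u)\ge P[W_k<u]$. By (\ref{max}) there is $\de>0$ such that this is at least $1/2$ when $u$ is large and $k\le\de u\ga(u)$. Summing over these $k$ gives $2u\max_wG(w,u)\ge\de u\ga(u)/2$. For bounded $u$ use $G(u,u)\ge1$.
\end{proof}

\begin{lem}\label{leg}
Assume (\ref{light}), and let $x/\la\to\xi>0$ and $1\le u=o(\la)$.
\begin{itemize}
\item[\rm(a)] For every bounded $h$ on $[0,\infty)$ with finitely many discontinuities,
\[
\frac1{G(x,u)}\sum_{k\ge0}h(k/N)\,q^k(x,u;\Phi)\to\int_0^\infty h(t)\rho_t(\xi;\Phi)\,dt .
\]
\item[\rm(b)] The density $\rho_t(\xi;\Phi)$ has a version continuous in $t>0$, and
\[
q^k(x,u;\Phi)=\frac dN\,G(x,u)\big\{\rho_{k/N}(\xi;\Phi)+o(1)\big\}
\]
uniformly for admissible $(k,u-x)$ with $k/N$ in a compact subset of $(0,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $u<w<x$ let $B$ be the event that the walk hits $w$ before entering $(-\infty,u]$. If $w=\lfloor\de\la\rfloor$ with $0<\de<\xi$, then $P_x[B]\to1$ by Lemma \ref{hit}, applied to $S-w$ with $\e=\de/2$. Letting $\de$ decrease slowly with $N$, we find $w=o(\la)$, $w>u$, for which still $P_x[B]\to1$.

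Put $\Psi_k=h(k/N)\Phi(\bar S^k)$ and $\Psi=\Psi_{H_w}\one_B$. Let $V$ be the number of times $k<\zeta$ with $S_k=u$. On $B$ all these times lie between $H_w$ and $\zeta$. By (\ref{stop}), the maximum of $|\Psi_k-\Psi|$ over them tends to $0$ in probability, hence in $L^2$, and $E_x\Psi$ tends to the integral in (a). By Lemma \ref{green},
\[
E_xV^2\le2G(x,u)G(u,u)\le CG(x,u)^2 .
\]
The Cauchy--Schwarz inequality and the strong Markov property at $H_w$ now give
\begin{align*}
\sum_kh(k/N)q^k(x,u;\Phi)=E_x\sum_{k<\zeta}\one_{\{S_k=u\}}\Psi_k
&=E_x[V\Psi]+o(G(x,u))\\
&=G(w,u)\,E_x\Psi+o(G(x,u)).
\end{align*}
The case $h=\Phi=1$ shows that $G(w,u)\sim G(x,u)$, and (a) follows.

(b) Let $k(t)$ be the least $k\ge Nt$ with $(k,u-x)$ admissible, and put
\[
\phi_N(t)=\frac{N\,q^{k(t)}(x,u;\Phi)}{d\,G(x,u)} .
\]
By Lemmas \ref{point}(c) and \ref{green},
\begin{equation}\label{sup}
\sup_wq^l(w,u)\le CG(x,u)/l\qquad(l\ge1).
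\end{equation}
So $\phi_N(t)\le C/t$, and by (a) the integral of $\phi_N$ over any compact interval of $(0,\infty)$ tends to that of $\rho_\cdot(\xi;\Phi)$. By the Arzel\`a--Ascoli theorem it remains to prove asymptotic equicontinuity, that is,
\begin{equation}\label{equi}
q^k(x,u;\Phi)-q^{k'}(x,u;\Phi)=o(G(x,u)/N)
\end{equation}
whenever $k\sim k'\sim tN$ with $t>0$ and $k-k'\in d\Z$.

Fix $0<\e<\xi$ and $0<\de<t/2$. Write $k=i+l$ and $k'=i'+l$ with $i=\lfloor\de N\rfloor$. Suppose that the first $i$ steps stay within $\e\la$ of $x$. Then they are not affected by the killing, and deleting them moves $\bar S^k$ by at most $2\e+i/k$ in $D$. Conditioning on the first $i$ steps and using (\ref{sup}), we get
\[
\Big|q^k(x,u;\Phi)-\sum_{w\ge1}p^i(w-x)\,q^l(w,u;\Phi)\Big|
\le\frac{CG(x,u)}N\big(\e+\de+P[W_i\ge\e\la]\big),
\]
where $C$ does not depend on $\e$ or $\de$. The same holds with $k',i'$ in place of $k,i$. The two sums over $w$ differ by $o(G(x,u)/N)$, by (\ref{tv}) and (\ref{sup}). Letting $N\to\infty$, $\de\downarrow0$ and $\e\downarrow0$ in this order proves (\ref{equi}).
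\end{proof}

The last lemma concerns $F$ alone, and it is where the two regimes part. For $u,v,z\ge1$ put
\begin{gather*}
\mu_N(u,v)=\ga_N(u)\,p(-u-v)\,\ga_N(v),\\
m_N(z)=z\ga_N(z)^2p(-z),\qquad M_N=\sum_{z\ge1}m_N(z)<\infty.
\end{gather*}
If $u+v=z$ then $\mu_N(u,v)\le m_N(z)/z$, so $\sum_{u+v=z}\mu_N(u,v)\le m_N(z)$. Also $M_N$ tends to $M_\infty=\sum_zz\ga(z)^2p(-z)\in(0,\infty]$.

\begin{lem}\label{tail}
{\rm(a)} Under the hypothesis of Theorem \ref{thm1}, condition (\ref{light}) holds and $\sum_{z>\e\la}m_N(z)=o(M_N)$ for every $\e>0$.

{\rm(b)} Under the hypothesis of Theorem \ref{thm2}, $M_N\asymp N^2F(-\la)/\la$, and the mass of $\mu_N$ outside the square $[\e\la,\la/\e]^2$ is $o_\e(1)M_N$.
\end{lem}

\begin{proof}
If $\sum\ga(z)^2F(-z)<\infty$, then $M_\infty<\infty$ and (a) is immediate. Otherwise $F(-r)$ varies regularly with some index $-\beta$, and $f(r)=r\ga(r)^2F(-r)$ has index $2\alpha-1-\beta\geq0$. For large $r$,
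\begin{equation}\label{block}
\sum_{r/2<z\le r}z\ga(z)^2p(-z)\asymp f(r),\qquad \sum_{z>r}zp(-z)\le CrF(-r).
\end{equation}

Let $\beta=2\alpha-1$. The summand in (\ref{light}) has index $-\alpha<-1$. Since $f$ varies slowly, adding the blocks $r=\la,\la/2,\la/4,\dots$ shows that $M_N/f(\la)\to\infty$. On the other hand $\sum_{z>\e\la}m_N(z)=O(f(\la))$. This proves (a).

Let $\beta<2\alpha-1$. Now the blocks below $r$ add up to at most $Cf(r)$, so $M_N\asymp f(\la)\sim N^2F(-\la)/\la$. For the same reason, and by the second bound in (\ref{block}), the terms with $z\le\sqrt\e\,\la$ or $z>\la/\e$ contribute $o_\e(1)M_N$. For every other $z$, at most $2\e\la\le2\sqrt\e\,z$ pairs with $u+v=z$ lie outside the square. These have total mass at most $2\sqrt\e\,M_N$.
\end{proof}

\section{Proofs of Theorems}

By a translation we may assume that $\max A=0$. Put $R=-\min A$, $x=b_N$ and $y=c_N-R$, and take $N$ so large that $x,y\geq1$. On $\cE$ define
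\[
\zeta'=\max\{i\le n:S_i\ge-R\},\qquad S^*_i=-R-S_{n-i}\quad(0\le i\le n).
\]
The map $S\mapsto S^*$ preserves weights. It carries $\cE$ onto an event of the same kind, with $(-R-A,\,y,\,x+R)$ in place of $(A,b_N,c_N)$, and $S^*$ enters $(-\infty,0]$ at time $n-\zeta'$. So every estimate for $S$ also applies to $S^*$.

The two legs of the path are $(S_i)_{i<\zeta}$ and $(S^*_i)_{i<n-\zeta'}$, both of which stay positive. Let $\omega_N,\omega_N^*\in D$ be their rescalings, defined like $\bar S^k$, and let $t_N=(\zeta-1)/N$. The legs are joined by
\[
\Pi=(S_{\zeta-1},\dots,S_{\zeta'+1}).
\]
This is a \emph{passage}, by which we mean a path $\pi=(\pi_0,\dots,\pi_j)$, $j\ge1$, of positive weight that avoids $A$ and satisfies $\pi_0>0\ge\pi_1$ and $\pi_{j-1}\ge-R>\pi_j$. At least one passage exists, since $P_x[\cE]>0$.

Let $h$ be bounded and continuous, and put $\Theta=h(t_N)\Phi(\omega_N)\Phi^*(\omega^*_N)$. For a passage $\pi$ of $j$ steps from $u$ to $-R-v$ we have the exact formula
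\begin{equation}\label{fact}
E_x[\Theta;\,\cE,\,\Pi=\pi]=\wt(\pi)\sum_{k+l=n-j}h(k/N)\,q^k(x,u;\Phi)\,q^l(y,v;\Phi^*).
\end{equation}
Here $(k,u-x)$ is admissible if and only if $(l,v-y)$ is, because $(n,-c_N-x)$ and $(j,\pi_j-\pi_0)$ are admissible.

Call a passage \emph{$\e$-small} if $j\le\e N$ and $\max_i|\pi_i|\le\e\la$. For either theorem it suffices to prove two statements under $P_x[\,\cdot\,|\,\cE]$:
\begin{itemize}
\item[(I)] for every $\e>0$, with probability tending to one, $\Pi$ is $\e$-small or is a single step;
\item[(II)] the mean of $\Theta$ tends to $E[h(\tau)\Phi(\omega)\Phi^*(\omega^*)]$ for all $h,\Phi,\Phi^*$.
\end{itemize}
Indeed, (II) says that $(t_N,\omega_N,\omega_N^*)$ converges in law to $(\tau,\omega,\omega^*)$, so their images under $\Gamma$ converge too. Matching the jump times of the two step functions, we see that the Skorohod distance between $X^{(N)}$ and $\Gamma(t_N,\omega_N,\omega_N^*)$ is at most
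\[
\frac{Cj}N+\frac1\la\Big(R+\max_{i<j}|\Pi_i-\Pi_0|+|S^*_1-S^*_0|\Big),
\]
where $j$ is the number of steps of $\Pi$. (The last term accounts for a jump of $X^{(N)}$ exactly at $T$.) This tends to $0$ in probability, by (I) and the convergence of $\omega^*_N$.

The following estimates serve both theorems and need no hypothesis beyond (i) or (ii).

\begin{lem}\label{cross}
For all $u,v\ge1$ and each $\e>0$,
\begin{itemize}
\item[\rm(a)] $P_x[\cE,\ S_{\zeta-1}=u,\ S_\zeta=-v]\le C\mu_N(u,v)/N$; in particular $P_x[\cE]\le CM_N/N$;
\item[\rm(b)] $P_x[\cE,\ \zeta\le\de N]+P_x[\cE,\ \zeta'\ge n-\de N]=o_\de(1)M_N/N$;
\item[\rm(c)] $P_x[\cE,\ \theta_\e\le\zeta']=o(M_N/N)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w\ge1$ and $\de N\le m\le n$. Consider the paths of $m$ steps from $w$ to $-c_N$ that avoid $0$ and contain a step from $u$ to $-v$. Their total weight is at most
\begin{equation}\label{key}
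\sum_{k+l=m-1}p_0^k(w,u)\,p(-u-v)\,p_0^l(c_N,v)\le C_\de\,\mu_N(u,v)/N .
\end{equation}
For the inequality, note that one of $k,l$ is at least $(m-1)/2$. Bound the corresponding factor by Lemma \ref{point}(c) and sum the other by Lemma \ref{point}(d). Taking $w=x$ and $m=n$ gives (a).

For the first term of (b), the sum in (\ref{key}) is restricted to $k\le\de N$, where we may assume $\de<T/3$. Then $p_0^l(c_N,v)\le C\ga_N(v)/N$, and uniformly in $u$
\[
\sum_{k\le\de N}p_0^k(x,u)\le C\ga_{\lfloor\de N\rfloor}(u)\,P[W_{\de N}\ge|u-x|]=o_\de(1)\ga_N(u).
\]
The last equality follows from (\ref{max}) if $u\le x/2$, and from $\ga(\la_{\lfloor\de N\rfloor})/\ga(\la)\to\de^{1-1/\alpha}$ if $u>x/2$. Now sum over $u$ and $v$. The second term of (b) is the first term for $S^*$.

For (c) we first observe that
\begin{equation}\label{again}
p_0^m(w,-c_N)\le C_\de M_N/N\qquad(w\ge-R,\ \ \de N\le m\le n).
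\end{equation}
For $w\ge1$ this is (\ref{key}) summed over $u$ and $v$. For $-R\le w<0$ the left side equals $p_0^m(c_N,-w)$, which is at most $C_\de/N$ by Lemma \ref{point}(c), while $M_N$ is bounded away from zero. If $\theta_\e\le\zeta'< n-\de N$, then the first visit to $[-R,\infty)$ at or after time $\theta_\e$ takes place before $n-\de N$. The strong Markov property at this visit and (\ref{again}) give
\[
P_x[\cE,\ \theta_\e\le\zeta'<n-\de N]\le P_x[\theta_\e<H_0]\;C_\de M_N/N .
\]
This is $o(M_N/N)$ by Lemma \ref{hit}. Together with (b) it proves (c).
\end{proof}

\subsection{Case of creeping: proof of Theorem \ref{thm1}}

By Lemmas \ref{cross}(a) and \ref{tail}(a), applied to $S$ and to $S^*$, the part of $\cE$ on which an end point of $\Pi$ lies outside $[-\e\la,\e\la]$ has probability $o(M_N/N)$. Lemma \ref{cross}(c), with $\e/2$ for $\e$, controls the other points of $\Pi$ and its duration. Hence
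\begin{equation}\label{small}
P_x[\cE,\ \Pi\mbox{ is not $\e$-small}]=o(M_N/N),\qquad \sum_{z>\e\la}m_N(z)=o(M_N),
\end{equation}
the second relation being Lemma \ref{tail}(a). Both hold for each fixed $\e$. They therefore hold for some sequence $\e=\e_N\to0$ with $\e_N\la\to\infty$ and $\e_NN\to\infty$. Call the $\e_N$-small passages simply \emph{small}.

Take any sequence of small passages in (\ref{fact}). In the terms with $k\le NT/2$, evaluate $q^l$ by Lemma \ref{leg}(b) and then sum over $k$ by Lemma \ref{leg}(a). In the other terms exchange the roles of the two legs. The result is
\begin{equation}\label{main}
E_x[\Theta;\,\cE,\,\Pi=\pi]=\frac dN\,\wt(\pi)\,G(x,u)\,G(y,v)\,\big\{I(h,\Phi,\Phi^*)+o(1)\big\}.
\end{equation}
Since the sequence was arbitrary, this holds uniformly over small $\pi$. The factor in front of the braces does not depend on $h,\Phi,\Phi^*$. Summing over $\pi$, we get
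\begin{equation}\label{ratio}
E_x[\Theta\,|\,\cE,\ \Pi\mbox{ is small}]\to I(h,\Phi,\Phi^*)/I(1,1,1).
\end{equation}

In view of (\ref{small}) and (\ref{ratio}), both (I) and (II) follow once we show that $P_x[\cE]\ge\kappa M_N/N$. By (\ref{main}) and Lemma \ref{green}, each small passage contributes at least $\kappa\,\wt(\pi)\ga(u)\ga(v)/N$ to $P_x[\cE]$. If $M_\infty<\infty$, one fixed passage is enough. If $M_\infty=\infty$, we use the single steps from $u$ to $-R-v$ and obtain
\[
NP_x[\cE]\ge\kappa\sum_{R+2\le z\le\e_N\la}p(-z)\sum_{u+v=z-R}\ga(u)\ga(v)\ge\kappa'\sum_{R+2\le z\le\e_N\la}m_N(z).
\]
The last sum is asymptotic to $M_N$ by (\ref{small}). \qed

\subsection{Case of a jump: proof of Theorem \ref{thm2}}

Let $\cE_\e$ be the part of $\cE$ on which $\Pi$ is a single step, from $u$ to $-R-v$ say, and
\[
(t_N,u/\la,v/\la)\in K_\e:=[\e,T-\e]\times[\e,1/\e]^2 .
\]
By Lemmas \ref{cross}(a) and \ref{tail}(b), both $S_{\zeta-1}$ and $-S_\zeta$ lie in $[2\e\la,\la/\e]$, except on a part of $\cE$ of probability $o_\e(1)M_N/N$. When they do, $\theta_\e=\zeta$, so Lemma \ref{cross}(c) allows us to assume that $\zeta'=\zeta-1$. Lemma \ref{cross}(b) takes care of $t_N$. Thus
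\begin{equation}\label{rest}
P_x[\cE\setminus\cE_\e]=o_\e(1)M_N/N .
\end{equation}

On $\cE_\e$ we evaluate both legs in (\ref{fact}) by {\bf P3}. The sum over $k$ is then a Riemann sum of mesh $d/N$. For the sum over $u$ and $v$ we use the vague convergence on $(0,\infty)^2$
\[
\frac1{\la F(-\la)}\sum_{u,v\ge1}p(-u-v-R)\,\delta_{(u/\la,\,v/\la)}\ \longrightarrow\ \frac{\beta\,d\xi\, d\eta}{(\xi+\eta)^{1+\beta}} .
\]
To verify it, pass to the coordinates $(\xi,\xi+\eta)$, in which the left side is the restriction of a product measure. The first factor tends to Lebesgue measure, and the second gives $[r,\infty)$ a mass tending to $r^{-\beta}$. It follows that
\[
E_x[\Theta;\cE_\e]=a_N\big\{J_\e(h,\Phi,\Phi^*)+o(1)\big\},\qquad a_N=\frac{d^2}{\la^2}\cdot\frac Nd\cdot\la F(-\la),
\]
where $J_\e$ is the integral $J$ restricted to $K_\e$.

By Lemma \ref{tail}(b), $a_N\asymp M_N/N$. Lemma \ref{cross}(a) now shows that $J_\e(1,1,1)$ is bounded in $\e$, so that $J(1,1,1)<\infty$. Letting $\e\downarrow0$ and using (\ref{rest}), we obtain
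\[
E_x[\Theta;\cE]/a_N\to J(h,\Phi,\Phi^*).
\]
This gives (II). It also gives $P_x[\cE]\asymp M_N/N$, so (I) follows from (\ref{rest}). \qed

\section{Appendix}

(A) We check that $X$ and $\breve X$ are the processes of \cite{U}. For $\xi,\eta>0$ put $\fp^0_t(\xi,\eta)=\fp^0_t(-\eta,-\xi)=\fp^0_t(\xi,\eta;1)$. By duality and the absence of negative jumps, this is the transition density between points of the same sign of $Y$ killed at $0$. Let
\[
0=s_0<s_1<\dots<s_{m+1}=T,\qquad \xi_0,\dots,\xi_i>0>\xi_{i+1},\dots,\xi_{m+1},
\]
with $\xi_0=b$ and $\xi_{m+1}=-c$. This pattern of signs corresponds to $s_i<\tau<s_{i+1}$. By the Markov property of each leg, the density of $(X_{s_1},\dots,X_{s_m})$ at $(\xi_1,\dots,\xi_m)$ is
\[
\frac1{\rho_T(b+c)}\prod_{j\ne i}\fp^0_{s_{j+1}-s_j}(\xi_j,\xi_{j+1})\int_{s_i}^{s_{i+1}}\rho_{t-s_i}(\xi_i)\,\rho_{s_{i+1}-t}(-\xi_{i+1})\,dt .
\]
By (\ref{conv}) the integral equals $\rho_{s_{i+1}-s_i}(\xi_i-\xi_{i+1})$. This is the limit density in \cite[(4.2)]{U}, which corresponds to the transition densities (2.3) and (2.4) there.

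Write $J_T(b,-c)$ for $J(1,1,1)$, as in \cite{U}. For $\breve X$ the same computation gives $J_{s_{i+1}-s_i}(\xi_i,\xi_{i+1})$ in place of the integral and $J_T(b,-c)$ in place of $\rho_T(b+c)$. This agrees with the transition densities $\breve q$ of \cite{U}.

\medskip\noindent
(B) We recall the standard derivation of {\bf P3}. Let $k/N\to t>0$ and $u/\la\to\eta>0$, with $(k,u-x)$ admissible. For $0<s<1$, the first $j=\lfloor sk\rfloor$ steps under $P_x[\,\cdot\,|\,S_k=u]$ have density $p^{k-j}(u-S_j)/p^k(u-x)$ with respect to $P_x$. By {\bf P1} this density is uniformly close to $\fp_{(1-s)t}(\eta-S_j/\la)/\fp_t(\eta-\xi)$, a bounded continuous function of $S_j/\la$. So by {\bf P2} this part of the path converges in law. The corresponding density for the reversed path is bounded as well, so (\ref{max}) shows that the oscillation of the remaining part is small when $s$ is near $1$. Hence $\bar S^k$ converges in law to the bridge $Z$ of $Y$ from $\xi$ to $\eta$ of duration $t$, parametrized by $[0,1]$.

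On each interval $[0,s]$, $s<1$, the law of $Z$ is absolutely continuous with respect to that of $Y^\xi_{t\,\cdot}$, whose infimum there is a.s.\ different from $0$. Since $Z_{1-}=\eta>0$, it follows that $P[\inf Z=0]=0$. Therefore
\[
\frac\la d\,q^k(x,u;\Phi)\to\fp_t(\eta-\xi)\,E[\Phi(Z);\ \inf Z>0],
\]
and the right side is a version of $\fp^0_t(\xi,\eta;\Phi)$. Convergence along every such sequence implies both the continuity of this version and the uniformity asserted in {\bf P3}.

\end{document}
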